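# Bond dilution and self-dual randomness in two-dimensional Potts models: exact inequalities

Claude

*Autonomous unpublished manuscript*

**Abstract.** We compare the bond-diluted $q$-state Potts model with the self-dual binary random-bond model by exact methods. To each coupling $K$ above the pure critical value we associate one binary model and two explicit bond concentrations $p_-<p_+$. The average spin-spin correlation function of the binary model lies between those of the diluted models at $p_-$ and $p_+$, at all distances and on strips of any width. For every $q>1$, we prove that the transition line of the diluted square lattice lies strictly between these two curves. One of them is the effective-medium line, which is therefore a rigorous bound, exact only at its end points. The whole transition line is located to within $0.0052$ in concentration for $q=2$ and $0.013$ for $q=3$. A similar criterion holds for any distribution of independent ferromagnetic couplings.

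## 1. Survey of approximate and exact results in 2D

Quenched bond disorder is expected to be relevant in the two-dimensional Potts model for $q>2$ [1], and it removes the latent heat for $q>4$ [2]. The resulting fixed point has been studied by perturbation theory [3] and by transfer matrices [4, 5]. Most numerical work uses self-dual distributions of couplings, for which duality predicts the transition point [6].

Dilution has no such symmetry. Chatelain, Berche and Shchur [7] located its transition line numerically for $q=3$, 4 and 8, and found it close to Turban's effective-medium approximation [8]. Their magnetic exponents were close to those of the self-dual binary model. Both agreements were empirical, and no relation between the parameters of the two models was available.

Other analytical predictions for the line include Domany's slope at the percolation threshold [9], Nishimori's duality conjecture [10] and its refinement by Ohzeki and Jacobsen [11]. These are accurate, but come without error bounds.

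The rigorous bounds known to us are of two kinds. Aizenman, Chayes, Chayes and Newman [12] compared the random model with independent percolation (see also [13], section 9.1). Convexity in a single coupling compares it with a pure model [14, 15], a method recently extended to the XY model by Pei [16]. Both leave a wide gap: for $q=3$ and bond concentration $3/4$ they give only $1.35<K_c<1.87$. For self-dual disorder, Chayes and Shtengel [17] proved that the self-dual point shows critical behaviour. Universality of Ising interfaces has recently been announced for couplings close to a constant [18], a condition which excludes dilution.

Our purpose is to replace the empirical comparisons of Ref. [7] by inequalities. We also change one bond at a time, but the reference system is itself disordered and self-dual. With $u=e^K-1$, the outcome is the pair of curves

$$
p_-=\frac{u+\sqrt q}{2u},\qquad p_+=\frac{(u+1)(u+q)}{u\,(2u+q+1)}. \tag{1}
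$$

They enclose the transition line (Theorem 1) and control the average correlations (Theorem 3). In the example above they give $1.496<K_c<1.536$. We do not prove that the exponents of the two models are equal in the thermodynamic limit.

Section 2 contains the tools. The phase diagram is treated in section 3 and the correlation functions in section 4.

## 2. Methodology and analytical techniques

### 2.1 Definition of the model

The Hamiltonian is $-\beta\mathcal H=\sum_{e=(v,w)}K_e\,\delta_{\sigma_v,\sigma_w}$, with independent, identically distributed $K_e\ge0$. We set

$$
u_e=e^{K_e}-1,\qquad y_e=\ln\frac{u_e}{\sqrt q},\qquad A=\tfrac12\ln q,\qquad s(x)=\frac1{1+e^{-x}}.
$$

On a finite graph, the random-cluster measure is

$$
\phi(\omega)\propto q^{k(\omega)}\prod_e u_e^{\omega_e}, \tag{2}
$$

where $\omega_e=1$ for an open bond, $\omega_e=0$ for a closed one, and $k(\omega)$ counts clusters. Any real $q>1$ is allowed. The values $y_e=-\infty$ and $+\infty$ describe bonds frozen closed and open. For integer $q$, the correlation function $G_\sigma=(q\langle\delta_{\sigma_v,\sigma_w}\rangle-1)/(q-1)$ equals the connection probability $\phi(v\leftrightarrow w)$.

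We use the following standard facts [13, 19]:

- Increasing functions of $\omega$ are positively correlated (positive association), and their expectations increase with each $y_e$.
- Conditioning on the state of a bond amounts to freezing it.
- Free and wired boundary conditions, denoted by superscripts 0 and 1, are extremal and have monotone infinite-volume limits.
- Planar duality exchanges these two boundary conditions and changes $y_e$ into $-y_e$.

Let $\mu$ be the distribution of $y_e$, assumed to give positive weight to finite values. An overline denotes the disorder average, and $\mathbb P_\mu=\overline{\phi}$. This measure is also positively associated, by Harris' inequality for the independent variables $y_e$. We write $\mu^t$ for the distribution of $y+t$ and $\mu^*$ for that of $-y$. Self-duality means $\mu=\mu^*$.

On the infinite square lattice, put $\theta^b(\mu)=\mathbb P^b_\mu(0\leftrightarrow\infty)$ for $b=0,1$. Then $\theta^1$ is the average spontaneous magnetisation. We define

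$$
t_c(\mu)=\inf\{t:\theta^1(\mu^t)>0\}.
$$

The same threshold is obtained from $\theta^0$. Indeed, in $\Lambda_n=[-n,n]^2$ the partition functions satisfy $|\ln(Z^1/Z^0)|\le 8n\ln q$, and

$$
\partial_t\ln(Z^1/Z^0)=\sum_e\big[\phi^1_{\Lambda_n}(\omega_e)-\phi^0_{\Lambda_n}(\omega_e)\big].
$$

The average of each term is at least the infinite-volume difference $\mathbb P^1_{\mu^t}(\omega_e)-\mathbb P^0_{\mu^t}(\omega_e)\geq0$. There are of order $n^2$ terms, so integration over $t$ shows that this difference vanishes for almost every $t$. For such $t$ the two measures are ordered and have equal marginals, so they coincide.

### 2.2 Comparison of disorder distributions

Fix a bond $e=(v,w)$, and let $\phi_{e,0}$ and $\phi_{e,1}$ be the measures with $e$ frozen closed and open. Define

$$
\kappa_e=\phi_{e,0}(v\leftrightarrow w),\qquad \exp(a_e)=\kappa_e\sqrt q+\frac{1-\kappa_e}{\sqrt q},\qquad I_e(f)=\phi_{e,1}(f)-\phi_{e,0}(f).
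$$

None of these depends on $y_e$. Moreover $|a_e|\le A$, and $I_e(f)\ge0$ for increasing $f$.

Opening $e$ multiplies the weight (2) by $u_e$ if its ends are already connected, and by $u_e/q$ otherwise. The odds that $e$ is open are thus $\exp(y_e+a_e)$, and

$$
\phi(f)=\phi_{e,0}(f)+I_e(f)\,s(y_e+a_e). \tag{3}
$$

The distribution of $y_e$ therefore enters the average only through

$$
m_\mu(a)=\int s(y+a)\,d\mu(y).
$$

This function satisfies $0<m_\mu'\le\frac14$, $m_{\mu^t}(a)=m_\mu(a+t)$ and $m_{\mu^*}(a)=1-m_\mu(-a)$. We write $\mu\preceq\nu$ when $m_\mu\le m_\nu$ on $[-A,A]$.

**Lemma 1.** *If $\mu\preceq\nu$, then $\mathbb P_\mu(f)\le\mathbb P_\nu(f)$ for every increasing $f$ on every finite graph. Furthermore $\operatorname{sgn}t_c(\mu)\ge\operatorname{sgn}t_c(\nu)$.*

*Proof.* Change the distribution from $\mu$ to $\nu$ on one bond after another. By (3), the step at bond $e$ adds the average of $I_e(f)\,[m_\nu(a_e)-m_\mu(a_e)]\ge0$. This proves the first statement, and the ordering passes to infinite-volume limits.

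Let $c>0$ be a lower bound for $m_\mu'$ and $m_\nu'$ on $[-A-1,A+1]$. For $|a|\le A$ and small $t>0$,

$$
m_\mu(a+t)\le m_\nu(a)+\tfrac t4\le m_\nu\big(a+\tfrac t{4c}\big),\qquad
m_\mu(a-t)\le m_\nu(a)-ct\le m_\nu(a-4ct).
$$

Hence $\mu^t\preceq\nu^{t/4c}$ and $\mu^{-t}\preceq\nu^{-4ct}$. By the first relation, $t_c(\nu)>0$ implies $t_c(\mu)>0$. By the second, $t_c(\nu)\ge0$ implies $t_c(\mu)\ge0$. ∎

We shall also differentiate along the family $\rho=[(1-\lambda)\nu+\lambda\mu]^t$. Giving each bond its own parameters and using (3) with the chain rule, we obtain

$$
\partial\,\mathbb P_\rho(f)=\sum_e\overline{I_e(f)\;(\partial m_\rho)(a_e)},\qquad \partial=\partial_\lambda\ \text{or}\ \partial_t. \tag{4}
$$

### 2.3 The binary model associated with a diluted one

The diluted model has coupling $K$ with probability $p$ and zero otherwise, so that $\mu_p=p\,\delta_y+(1-p)\,\delta_{-\infty}$. We take $u>\sqrt q$, that is $y>0$. Its *associated binary model* has two equally likely couplings $K_1>K_2$, fixed by

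$$
(e^{K_1}-1)(e^{K_2}-1)=q,\qquad \tfrac12\big(e^{K_1}+e^{K_2}\big)=e^K. \tag{5}
$$

Its distribution is $\nu_K=\frac12(\delta_{y_0}+\delta_{-y_0})$, where $y_0>0$ and $\cosh y_0=e^y$.

With $x=e^a$ and $z=e^y$ one has

$$
m_{\nu_K}(a)=\frac{x(x+z)}{x^2+2zx+1},\qquad s(y+a)=\frac{zx}{1+zx}.
$$

Calling their ratio $R(a)$, we get the identity on which the paper rests:

$$
m_{\mu_p}(a)-m_{\nu_K}(a)=[\,p-R(a)\,]\,s(y+a),\qquad R(a)=\frac{\cosh a+\cosh y}{\cosh a+e^y}. \tag{6}
$$

In an environment described by $a$, a binary bond thus acts on average exactly as a diluted bond of concentration $R(a)$. The function $R$ is even and strictly increasing in $|a|$, and substitution gives $R(0)=p_-$ and $R(A)=p_+$. Therefore

$$
\mu_p\preceq\nu_K\quad\text{for }p\le p_-,\qquad\qquad \nu_K\preceq\mu_p\quad\text{for }p\ge p_+. \tag{7}
$$

### 2.4 Transition point of self-dual distributions

To draw conclusions from (7), we need to know that order sets in exactly at the self-dual point.

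**Lemma 2.** *If $\nu=\nu^*$, then $t_c(\nu)=0$.*

This lemma is only a tool here. Its proof adapts that of Beffara and Duminil-Copin for the pure model [20], including the symmetrisation of Bollobás and Riordan [21] and the sampling argument of Graham and Grimmett [22]. We use two published theorems.

**(a)** (Köhler-Schindler and Tassion [23].) Let $\mathcal C(m,n)$ be the event of an open left-right crossing of $[-m,m]\times[-n,n]$. For each $\varrho\ge1$ there is an increasing homeomorphism $\psi_\varrho$ of $[0,1]$ such that $\mathbb P[\mathcal C(\varrho n,n)]\ge\psi_\varrho(\mathbb P[\mathcal C(n,\varrho n)])$. This holds for all $n\geq1$ and every positively associated measure invariant under the symmetries of $\mathbb Z^2$.

**(b)** (Bourgain, Kahn, Kalai, Katznelson and Linial [24].) Consider an increasing event of probability $P$ determined by $M\ge2$ independent uniform variables. Some variable has influence at least $c\,P(1-P)\ln M/M$, with $c>0$ universal. The influence of a variable is the probability that the other variables do not decide the event.

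*Proof.* Fix $0<t\le1$. Let $\ell=2^j$ with $j\ge2$, and let $\mathbb T_t$ be the averaged measure with distribution $\nu^t$ on the torus of side $N=16\ell$.

*Step 1: crossings at $t=0$.* If $\omega^*$ is the dual configuration, Euler's formula reads

$$
k(\omega)=N^2-\sum_e\omega_e+k(\omega^*)-1+h(\omega),
$$

where $h\in\{0,1,2\}$ counts independent non-contractible cycles. The distribution of $\omega^*$ therefore has density at most $q^2$ with respect to the measure (2) with parameters $-y_e$.

Either $[0,2n+1]\times[0,2n]$ is crossed horizontally, or a congruent dual rectangle is crossed vertically. With $n=\ell/4$, self-duality then gives $\mathbb T_0[\mathcal C(n,n)]\ge1/(1+q^2)$. Apply (a) with $\varrho=12$ to the periodic extension of $\mathbb T_0$ to the plane. It shows that a $6\ell\times\ell/2$ rectangle is crossed the long way with probability at least some $c_0>0$ independent of $j$.

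*Step 2: sharp threshold.* Let $B$ be the event that some translate of this rectangle, or of its rotation, is crossed the long way. Put $P(t)=\mathbb T_t(B)\geq c_0$. By symmetry, $I=\overline{I_e(B)}$ is the same for all bonds.

Attach independent uniform variables $V_e,U_e$ to each bond, and generate $y_e$ as a non-decreasing function of $V_e$. Then visit the bonds in a fixed order. Open $e$ if $U_e\ge1-\pi_e$, where $\pi_e$ is its probability of being open when the earlier bonds are frozen in their states. This produces $\mathbb T_t$. By induction along the order, $B$ is increasing in all $4N^2$ variables.

Comparing $y_e=+\infty$ with $y_e=-\infty$ shows that the influence of $V_e$ is at most $I$. For $U_e$, let $g_b$ be the probability of $B$ when the earlier bonds are frozen in their states and $e$ is frozen in state $b$. The influence of $U_e$ is at most $\overline{\phi(g_1-g_0)}$. As $g_0$ and $g_1$ are increasing functions of the earlier bonds,

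$$
I_e(B)=\phi_{e,1}(g_1)-\phi_{e,0}(g_0)\ge\phi_{e,b}(g_1-g_0),\qquad b=0,1.
$$

Since $\phi$ is a mixture of $\phi_{e,0}$ and $\phi_{e,1}$, this influence is also at most $I$.

Now (b), equation (4) and the positivity of $m_\nu'$ on $[-A,A+1]$ give $P'\ge c_1(1-P)\ln N$ on $[0,1]$, with $c_1>0$ independent of $j$. Hence $1-P(t)\le N^{-c_1t}$.

*Step 3: circuits.* There are 2048 rectangles of size $4\ell\times\ell$ or $\ell\times4\ell$ with corners in $(\ell/2)\mathbb Z^2$. On $B$, one of them is crossed the long way. By positive association and symmetry, each fails to be crossed with probability at most $N^{-c_1t/2048}$.

Call $\{\ell\le|x|_\infty\le2\ell\}$ the $j$th annulus. Let $F_j$ be the event that it contains an open circuit around the origin which is joined to $\partial\Lambda_{4\ell}$. Five of the above crossings suffice to produce $F_j$. The wired measure dominates the torus measure, so for the distribution $\nu^t$,

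$$
\mathbb P^1_{\Lambda_{4\ell}}(F_j^c)\le\varepsilon_j,\qquad \sum_j\varepsilon_j<\infty.
$$

*Step 4: an infinite cluster.* Fix the couplings in a wired box $\Lambda=\Lambda_{2^{J+2}}$. For $j\le J$, let $Q_j$ be the event that an open circuit around the origin in the $j$th annulus is joined to $\partial\Lambda$. Thus $Q_J=F_J$.

On $Q_{j+1}$, let $\Gamma$ be the outermost open circuit around the origin in annulus $j+1$. Both its position and the occurrence of $Q_{j+1}$ are decided by the bonds on or outside it. Given these bonds, the interior carries the wired measure, which is $\phi^1_{\Lambda_{4\ell}}$ with all remaining bonds frozen open. A circuit in annulus $j$ is therefore joined to $\Gamma$ with probability at least $\phi^1_{\Lambda_{4\ell}}(F_j)$. It follows that

$$
\phi^1_\Lambda(Q_j^c)\le\phi^1_\Lambda(Q_{j+1}^c)+\phi^1_{\Lambda_{4\ell}}(F_j^c).
$$

Average this inequality, iterate it and let $J\to\infty$. Under $\mathbb P^1_{\nu^t}$, annulus $j$ contains a circuit belonging to an infinite cluster with probability at least $1-\sum_{i\ge j}\varepsilon_i$. Thus $\theta^1(\nu^t)>0$.

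Moreover, every box is almost surely surrounded by an open circuit. The dual measure $\mathbb P^0_{\nu^{-t}}$ then has no infinite cluster, so $\theta^0(\nu^{-t})=0$. As $t$ is arbitrarily small, $t_c(\nu)=0$. ∎

## 3. Phase diagram of the diluted model

### 3.1 Bounds on the transition line

Let $K_c(p)$ be the coupling at which the spontaneous magnetisation appears. Solving (1) for $u$ gives two functions $K_\pm(p)$:

$$
e^{K_-}-1=\frac{\sqrt q}{2p-1},\qquad
e^{K_+}-1=\frac{(1-p)(q+1)+\sqrt{(1-p)^2(q+1)^2+4q(2p-1)}}{2(2p-1)}. \tag{8}
$$

The first is the effective-medium line of Refs. [7, 8].

**Theorem 1.** *On the square lattice, for every $q>1$ and $\frac12<p<1$,*

$$
K_-(p)<K_c(p)<K_+(p).
$$

*Proof.* The sign of $t_c(\mu_p)$ is that of $K_c(p)-K$. The non-strict inequalities thus follow from (7) and Lemmas 1 and 2. For strictness we use a local modification, in the spirit of Aizenman and Grimmett [25].

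Take $K=K_-(p)$ or $K_+(p)$, and write $\mu=\mu_p$, $\nu=\nu_K$ and $g=|m_\mu-m_\nu|$. By (6), $g$ vanishes only at $0$ in the first case and only at $\pm A$ in the second.

Put $\rho_\lambda=(1-\lambda)\nu+\lambda\mu$, and consider $\rho_\lambda^t$ for $0\le\lambda\le\frac12$ and $|t|\le1$. Each $y_e$ then takes each of the values $t\pm y_0$ with probability at least $\frac14$, and never exceeds $Y=y_0+1$. We claim that, in any box with free boundary conditions and for any increasing $f$,

$$
\overline{I_e(f)\,g(a_e)}\ge\gamma\,\overline{I_e(f)}, \tag{9}
$$

where $\gamma\in(0,1]$ depends only on $q$ and $K$.

First, resetting the parameter of a bond $b\ne e$ to a value in $[-Y,Y]$ reduces $I_e(f)$ by at most a constant factor. To see this we may take $y_e=0$. Then $I_e(f)=\mathrm{Cov}(f,\omega_e)/s'(a_e)$, with $s'(A)\le s'(a_e)\le\frac14$. Conditioning on $\omega_b$ gives

$$
\mathrm{Cov}(f,\omega_e)=\pi C_1+(1-\pi)C_0+\pi(1-\pi)\,I_b(f)I_b(\omega_e),
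$$

where $\pi=s(y_b+a_b)$ and $C_0,C_1$ are the conditional covariances. The three coefficients $C_1$, $C_0$ and $I_b(f)I_b(\omega_e)$ are non-negative and independent of $y_b$. The covariance never exceeds their sum, and it is at least $s'(Y+A)$ times their sum when $|y_b|\le Y$.

Next, choose a plaquette containing $e=(v,w)$, with other sides $b_1,b_2,b_3$, where $b_1$ touches $v$. Reset all three parameters to $t-y_0$, and mark the resulting quantities by a prime. Then raise the parameter of $b_1$ to $t+y_0$, and mark the results by two primes.

In both environments, whatever the other bonds do, each bond is closed with probability at least $\delta=s(-Y-A)$. Each $b_i$ is also open with probability at least $\delta$. Consequently

$$
\kappa_e'\ge\delta^3,\qquad \kappa_e''\le1-\delta^3,\qquad \kappa_e''-\kappa_e'\ge2y_0\,s'(Y+A)\,\delta^4.
$$

The first bound comes from opening the three sides, and the second from isolating $v$. For the third, apply (3) to $b_1$ and the event $v\leftrightarrow w$, with $e$ closed. By monotonicity, $I_{b_1}$ is at least the probability that $b_1$ decides the connection, computed with $b_1$ closed. It does so when $b_2,b_3$ are open and the remaining bonds at $v$, at most two, are closed.

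These bounds keep $a_e'$ and $a_e''$ apart from each other and from $\pm A$. Thus $g(a_e')+g(a_e'')$ is bounded below by a positive constant in both cases. Each of the two patterns on $b_1,b_2,b_3$ has probability at least $4^{-3}$, so

$$
\overline{I_e\,g(a_e)}\ge4^{-3}\;\overline{I_e'\,g(a_e')+I_e''\,g(a_e'')}.
$$

By the first observation, $I_e'$ and $I_e''$ are at least a constant times $I_e$. This proves (9).

Finally let $\Phi(\lambda,t)=\mathbb P_{\rho_\lambda^t}(f)$ and $S=\sum_e\overline{I_e(f)}$. Suppose $K=K_-$. Equations (4) and (9), with $|m_\mu'-m_\nu'|\le\frac14$, give

$$
0\le\partial_t\Phi\le\tfrac14S,\qquad \partial_\lambda\Phi\le-\big(\gamma-\tfrac14|t|\big)S.
$$

On the segment from $(0,-\gamma/2)$ to $(\frac12,\gamma/2)$ we get $d\Phi/d\lambda\le(-\gamma+\gamma/8+\gamma/2)S\le0$. Hence

$$
\theta^0\big(\rho_{1/2}^{\gamma/2}\big)\le\theta^0\big(\nu^{-\gamma/2}\big)=0,
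$$

and $t_c(\rho_{1/2})>0$. Since $\mu\preceq\rho_{1/2}$, Lemma 1 gives $t_c(\mu)>0$.

For $K=K_+$ we have instead $\partial_\lambda\Phi\ge(\gamma-\frac14|t|)S$. Then $\Phi$ does not decrease from $(0,\gamma/2)$ to $(\frac12,-\gamma/2)$, so $t_c(\rho_{1/2})<0$. Since now $\rho_{1/2}\preceq\mu$, we get $t_c(\mu)<0$. ∎

### 3.2 Comparison with earlier results

The distance between the two curves is

$$
p_+-p_-=\frac{(\sqrt q-1)^2\,(u-\sqrt q)}{2u\,(2u+q+1)}\le\frac{(\sqrt q-1)^2}{2\big(1+\sqrt q+\sqrt2\,q^{1/4}\big)^2}. \tag{10}
$$

The maximum is reached at $u=\sqrt q+(1+\sqrt q)\,q^{1/4}/\sqrt2$. It is about $0.005$, $0.013$, $0.020$ and $0.043$ for $q=2,3,4$ and $8$.

The two earlier methods correspond to taking critical percolation or the pure critical model as the reference in Lemma 1. For $u_c=e^{K_c}-1$ they give, respectively,

$$
\frac1{2p-1}\le u_c\le\frac q{2p-1},\qquad
\frac q{p(1+\sqrt q)-1}\le u_c\le\frac{\sqrt q}{p(1+\sqrt q)-\sqrt q}, \tag{11}
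$$

the last bound applying when its denominator is positive. Table 1 compares these with (8). The new intervals are between 5 and 19 times shorter, and they contain the transfer-matrix estimates.

**Table 1.** Bounds on $K_c(p)$, evaluated from the closed formulae. The last column is quoted from Ref. [7].

| $q$ | $p$ | best of (11) | Theorem 1 | estimate [7] |
|---|---|---|---|---|
| 2 | 0.750 | 1.243 – 1.519 | 1.3425 – 1.3574 | |
| 3 | 0.750 | 1.351 – 1.866 | 1.4961 – 1.5360 | 1.50165 |
| 3 | 0.775 | 1.304 – 1.704 | 1.4229 – 1.4570 | 1.42740 |
| 4 | 0.700 | 1.534 – 2.398 | 1.7918 – 1.8797 | 1.8072 |
| 4 | 0.725 | 1.483 – 2.291 | 1.6946 – 1.7712 | 1.7075 |
| 8 | 0.650 | 1.852 – 3.320 | 2.3445 – 2.6111 | 2.40420 |

At the percolation threshold, (8) gives

$$
\frac4{q+1}\le\liminf_{p\downarrow1/2}\frac{e^{-K_c(p)}}{p-\frac12}\le\limsup_{p\downarrow1/2}\frac{e^{-K_c(p)}}{p-\frac12}\le\frac2{\sqrt q}. \tag{12}
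$$

The interval given by Ref. [12] is $[2/q,\,2]$. For the Ising model it shrinks from $[1,2]$ to $[4/3,\sqrt2]$, which contains Domany's value $2\ln2$ [9].

### 3.3 Arbitrary distributions of couplings

For any distribution $\mu$, define

$$
D_\mu(a)=m_\mu(a)+m_\mu(-a)-1=\int\frac{\sinh y}{\cosh y+\cosh a}\,d\mu(y), \tag{13}
$$

where the integrand equals $\pm1$ at $y=\pm\infty$.

**Theorem 2.** *On the square lattice, the spontaneous magnetisation is positive if $D_\mu>0$ on $[0,A]$, and zero if $D_\mu<0$ on $[0,A]$. If $t_c(\mu)=0$, then $D_\mu(a)=0$ for some $a\in[0,A]$.*

*Proof.* The distribution $\nu=\frac12(\mu+\mu^*)$ is self-dual, and $m_\mu-m_\nu=\frac12D_\mu$ is even. By Lemmas 1 and 2, $D_\mu\ge0$ on $[0,A]$ implies $t_c(\mu)\le0$, and $D_\mu\le0$ implies $t_c(\mu)\ge0$. A strict sign on $[0,A]$ survives a small shift of $\mu$, and so gives $t_c<0$ or $t_c>0$ respectively. The last statement follows by continuity of $D_\mu$. ∎

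This accounts for the accuracy of the classical approximations. The effective-medium condition is $D_\mu(0)=0$. Nishimori's conjecture [10], written for general $q$, is $\overline{\ln[q(1+u)/(q+u)]}=\frac12\ln q$, which is the same as $\int_0^AD_\mu(a)\,da=0$. Both force $D_\mu$ to vanish somewhere in $[0,A]$, as the true transition does.

It also shows that the choice (5) is optimal. Every self-dual $\nu$ has $D_\nu=0$, whereas $D_{\mu_p}(a)=p/R(a)-1$. Thus $\mu_p\preceq\nu$ requires $p\le p_-$, and $\nu\preceq\mu_p$ requires $p\ge p_+$. In particular, (8) is never weaker than (11).

## 4. Correlation functions

### 4.1 Average spin-spin correlation function

On a periodic strip of width $L$, the effective magnetic exponent of Ref. [7] is

$$
x_\sigma(L)=-\frac L{2\pi}\lim_{\tau\to\infty}\frac1\tau\ln\overline{G_\sigma(\tau)}.
$$

The limit exists because positive association makes $\overline{G_\sigma(\tau)}$ supermultiplicative. We label the diluted model at coupling $K$ by its concentration, and the binary model (5) by "bin".

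**Theorem 3.** *Let $q>1$ and $e^K-1>\sqrt q$. On every finite graph and for every increasing $f$,*

$$
\mathbb P_{p_-}(f)\le\mathbb P_{\rm bin}(f)\le\mathbb P_{p_+}(f).
$$

*In particular, for every distance $\tau$ and every strip width $L$,*

$$
\overline{G_\sigma(\tau)}_{\,p_-}\le\overline{G_\sigma(\tau)}_{\,\rm bin}\le\overline{G_\sigma(\tau)}_{\,p_+},\qquad
x_\sigma^{p_+}(L)\le x_\sigma^{\rm bin}(L)\le x_\sigma^{p_-}(L). \tag{14}
$$

*Proof.* Combine (7) with Lemma 1. For (14), take $f$ to be the indicator of a connection and let the length of the strip tend to infinity. ∎

At every scale, replacing dilution by self-dual binary disorder thus changes the average correlation function by no more than the shift of concentration (10) does. For $q=3$ and $K=1.50165$, the binary model is enclosed between the diluted models with $p=0.748$ and $p=0.761$.

Relation (5) also provides the correspondence between parameters which was missing in Ref. [7]. The optimal points found there for $q=3$, 4 and 8 have $K=1.50165$, $1.8072$ and $2.40420$. They are sent to the ratios $K_1/K_2\simeq5.3$, $6.9$ and $8.9$. The optimal ratios adopted independently for the binary model in Ref. [5] are 5, 7 and 10. This agreement is an observation about published data and does not follow from the theorem.

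### 4.2 Moments of the correlation function

The integer moments, which define the multifractal exponents, can be compared in the same way. Put

$$
R_l(a)=\frac{s(y_0+a)^l+s(-y_0+a)^l}{2\,s(y+a)^l}.
$$

By (3), $G_\sigma^n$ is a polynomial of degree at most $n$ in $s(y_e+a_e)$, with non-negative coefficients independent of $y_e$. The replacement argument of Lemma 1 then gives

$$
\overline{G_\sigma^n}_{\,p}\le\overline{G_\sigma^n}_{\,\rm bin}\qquad\text{if } p\le R_l(a)\text{ for all }1\le l\le n,\ |a|\le A.
$$

The reverse inequality holds if $p\ge R_l(a)$ throughout the same range. For $n\ge2$ these conditions are more restrictive than (7), and the second cannot be met for large $n$. They do not determine the multifractal spectrum.

## 5. Conclusion

We have associated with the diluted Potts model an explicit self-dual binary model, whose average correlations are enclosed at all scales by those of the diluted model at two nearby concentrations. This confines the transition line to the narrow region (8) and shows that the effective-medium line is a strict lower bound on $K_c(p)$. It also bounds the slope at the percolation threshold and gives a duality criterion for arbitrary ferromagnetic bond disorder.

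The region widens as $q$ grows, so the bounds are most useful for the small values of $q$ studied numerically and experimentally. Since its width is not zero, equality of the critical exponents of the two models remains open.
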